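\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\Vpd}{V_{\mathit{pd}}}
\newcommand{\Vcor}{V_{\mathit{cor}}}

\begin{document}

\title[Smooth Gaussian models on four variables]{Smooth Gaussian
conditional independence models on four variables: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Gaussian conditional independence model is a set of positive definite
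matrices on which prescribed minors vanish. Drton and Xiao showed by
computer algebra that, up to relabelling, exactly twelve representable
conditional independence relations on four variables have a model that
is not a smooth manifold. We give a short proof of their theorem by
hand. It uses only linear algebra and the implicit function theorem, and
it does not rely on the classification of representable relations. The
twelve exceptions emerge from a pigeonhole argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many models in multivariate statistics are specified by a list of
conditional independence (CI) statements. The usual chi-square
approximations for likelihood ratio tests presuppose that such a model
is a manifold, and they can break down at its singular points
\cite{drton}. This paper is about recognizing the Gaussian CI models
that have no such points.

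Let $\PD_m$ be the cone of positive definite $m\times m$ matrices, and
let $[m]=\{1,\dots,m\}$. Unions of indices and index sets are written by
juxtaposition. A \emph{couple} $ij|C$ consists of a two-element set
$ij\subseteq[m]$, its \emph{pair}, and a \emph{conditioning set}
$C\subseteq[m]\setminus ij$; we shorten $ij|\emptyset$ to $ij$. In a
Gaussian vector with covariance matrix $\Sigma\in\PD_m$, components $i$
and $j$ are independent given the components in $C$ exactly when
\begin{equation}
\label{eq:partial}
\sigma_{ij|C}:=\sigma_{ij}-\Sigma_{i,C}\Sigma_{C,C}^{-1}\Sigma_{C,j}
=\frac{\det\Sigma_{iC,jC}}{\det\Sigma_{C,C}}
\end{equation}
is zero. Let $\LL(\Sigma)$ be the set of couples for which this happens.
A \emph{relation} is any set $\LL$ of couples, and its \emph{model} is
\[
\Vpd(\LL)=\{\Sigma\in\PD_m : \LL\subseteq\LL(\Sigma)\}.
\]
The correlation matrices in the model form the set $\Vcor(\LL)$. A set
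of matrices is \emph{smooth} if it is an embedded submanifold of the
space of symmetric matrices.

\begin{definition}
A relation $\LL$ is \emph{representable} if $\LL=\LL(\Sigma)$ for some
$\Sigma\in\PD_m$. It is \emph{complete} if it contains every couple that
holds throughout $\Vpd(\LL)$. Relations that differ by a permutation of
$[m]$ are \emph{equivalent}.
\end{definition}

Representable relations are complete. We are concerned with the
following question.

\begin{question}
\label{q:main}
Which representable relations on $[4]$ have a smooth model?
\end{question}

Drton and Xiao \cite[Theorems 4.1 and 4.2]{dx} proved that smoothness
fails for exactly twelve equivalence classes. Their proof starts from
the 53 classes of representable relations found by Ln\v{e}ni\v{c}ka and
Mat\'u\v{s} \cite{lm}. For each class, the singular locus of a complex
variety is computed with the software \texttt{Singular}. Primary
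decompositions and tangent cones then show that the twelve algebraically
singular models are not manifolds. Later arguments cover special
families: hypersurfaces given by one couple \cite{lusb,draisma}, and
models with prescribed zeros in disjoint sets of positions of $\Sigma$
and $\Sigma^{-1}$ \cite{bkkr}. We know of no other proof of the full
result.

The proof given here needs neither the list of \cite{lm} nor any machine
computation. It rests on a dichotomy. Suppose two couples of a
representable relation omit the same index, or condition on the same
index. Then, possibly after inverting $\Sigma$, one variable is
independent of two others, and the model can be written down and seen to
be smooth. If there are no two such couples, the pigeonhole principle
leaves room for at most four couples in all. Two short differential
arguments then settle everything but seven relations, and these are
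solved by substitution.

Section~\ref{sec:relations} sets up the dichotomy and lists the
exceptional relations. Section~\ref{sec:techniques} contains the two
differential arguments, which hold for every $m$.
Question~\ref{q:main} is answered in Theorem~\ref{thm:main} of
Section~\ref{sec:sing}, where we also treat non-representable relations.
Section~\ref{sec:conclusion} has closing comments, and
Appendix~\ref{sec:appendix} matches our cases with the tables of
\cite{dx}. Citations serve only to give credit; no proof below depends
on them.

\section{Conditional independence relations}
\label{sec:relations}

\subsection{Correlation matrices and duality}

Let $\PD_{m,1}$ be the convex set of correlation matrices $R=(r_{ij})$
in $\PD_m$, and put $f_{ij|C}=\det R_{iC,jC}$. Then $f_{ij}=r_{ij}$ and
\begin{align}
\label{eq:f1}
f_{ij|k}&=r_{ij}-r_{ik}r_{jk},\\
\label{eq:f2}
f_{ij|kl}&=r_{ij}(1-r_{kl}^2)-r_{ik}r_{jk}-r_{il}r_{jl}
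+r_{kl}(r_{ik}r_{jl}+r_{il}r_{jk}).
\end{align}
The \emph{dual} $\LL^d$ of a relation is obtained by replacing the
conditioning set of each couple $ij|C$ by $[m]\setminus ijC$. The
following reductions are standard; see \cite[Lemmas 2.1 and
3.1--3.3]{dx}.

\begin{lemma}
\label{lem:reduce}
A representable relation is represented by a correlation matrix. Duality
preserves representability and completeness. If one of the sets
$\Vpd(\LL)$, $\Vcor(\LL)$, $\Vpd(\LL^d)$, $\Vcor(\LL^d)$ is smooth, then
all four are.
\end{lemma}

\begin{proof}
Rescaling the variables does not change $\LL(\Sigma)$. This gives the
first claim. It also shows that the diffeomorphism
$\PD_m\to(0,\infty)^m\times\PD_{m,1}$ given by variances and
correlations carries $\Vpd(\LL)$ to $(0,\infty)^m\times\Vcor(\LL)$. The
product is smooth if $\Vcor(\LL)$ is. Conversely, if the product is
smooth, then it meets the slice of unit variances transversally, so
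$\Vcor(\LL)$ is smooth. Finally, Jacobi's identity for complementary
minors gives $\LL(\Sigma^{-1})=\LL(\Sigma)^d$. Hence inversion is a
diffeomorphism of $\PD_m$ that carries $\Vpd(\LL)$ onto $\Vpd(\LL^d)$.
\end{proof}

\subsection{Sparse relations on four variables}

\begin{definition}
A relation on $[4]$ is \emph{crowded} if it contains two couples such
that some index lies outside both pairs and belongs to both conditioning
sets or to neither. Otherwise it is \emph{sparse}. A relation on $[m]$
is \emph{small} if it has at most three couples, their pairs are
distinct, and no index lies in three of the pairs.
\end{definition}

If couples are viewed as the squares of a four-dimensional cube, as in
\cite{bk}, then a relation is sparse when no two of its squares lie in a
common facet.

We now name seventeen \emph{exceptional} relations. Eleven appear in
Table~\ref{tab:repeat}, and the other six are
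\begin{equation}
\label{eq:six}
\begin{aligned}
\LL_{24}&=\{12,\ 24|3,\ 23|14\}, &
\LL_{28}&=\{13|2,\ 14,\ 24|3,\ 23|14\},\\
\NN_2&=\{12|3,\ 13|4,\ 14|2\}, &
\NN_3&=\{12|3,\ 23|4,\ 34|1,\ 14|2\},\\
\NN_4&=\{13,\ 14|2,\ 24|3,\ 23|14\},\quad &
\NN_5&=\{13,\ 14|23,\ 24,\ 23|14\}.
\end{aligned}
\end{equation}
Each $\LL_i$ is equivalent to relation number $i$ in \cite[Table
A.1]{dx}. The $\NN_i$ will turn out not to be representable.

\begin{table}[ht]
\centering
\caption{Exceptional relations with a repeated pair. Each entry is the
union of the sets heading its row and its column. The permutation
$(13)(24)$ takes the bracketed entry to $\NN_1$.}
\label{tab:repeat}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|cccccc}
 & \emptyset & \{34\} & \{34|1\} & \{34|12\} & \{34,\ 34|12\}
 & \{34|1,\ 34|2\}\\ \hline
\{12,\ 12|34\} & \LL_{29} & \LL_{46} & \LL_{30} & \LL_{14} & \LL_{15}
 & \NN_1\\
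\{12|3,\ 12|4\} & \LL_{32} & \LL_{51} & \LL_{36} & \LL_{20} & (\NN_1)
 & \LL_{37}
\end{array}$
\end{table}

\begin{proposition}
\label{prop:sparse}
A sparse relation on $[4]$ is small or equivalent to an exceptional
relation.
\end{proposition}

\begin{proof}
Let $\LL$ be sparse. If an index lies outside the pairs of two couples,
then it belongs to exactly one of their conditioning sets. By the
pigeonhole principle, no index lies outside the pairs of three couples.
Since each pair omits two of the four indices, $|\LL|\le4$.

Suppose two couples have the same pair, say $12$. Their conditioning
sets split $\{3,4\}$ between them, and the pair of any further couple
must contain both $3$ and $4$. If there are two further couples, their
conditioning sets split $\{1,2\}$. Up to exchanging $1$ and $2$, the
possibilities are those of Table~\ref{tab:repeat}.

Now suppose the pairs are distinct and $\LL$ is not small. If $|\LL|=3$,
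the pairs form a star. If $|\LL|=4$, each index lies outside exactly two
pairs, so the pairs form a four-cycle. In both cases every index, except
the centre of the star, belongs to exactly one conditioning set. The
sizes of the conditioning sets therefore add up to $|\LL|$, which leaves
two cases.

\emph{All conditioning sets are singletons.} Label the star as
$12,13,14$, or the cycle as $12,23,34,14$, in such a way that
$12|3\in\LL$. In the star, $4$ must then go with $13$, and $2$ with
$14$. In the cycle, $4$ must go with $23$, then $1$ with $34$, and $2$
with $14$. This gives $\NN_2$ and $\NN_3$.

\emph{Some conditioning set has two elements.} We may assume
$23|14\in\LL$. For a star we may take the other pairs to be $12$ and
$24$. Only the index $3$ remains to be placed, and both choices give
$\LL_{24}$ up to exchanging $1$ and $4$. For a cycle we may take the
other pairs to be $13$, $14$ and $24$. Then $2$ goes with $13$ or $14$,
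and $3$ goes with $24$ or $14$. According as $14$ receives none, one or
both of these indices, we obtain $\LL_{28}$, $\NN_4$ or $\NN_5$, up to
the permutation $(14)(23)$.
\end{proof}

\section{Differential techniques}
\label{sec:techniques}

In this section $m$ is arbitrary, and $e_1,\dots,e_m$ is the standard
basis of $\RRR^m$.

\subsection{A condition for smoothness}

We perturb $\Sigma$ in directions built from the vectors $e_k$ and
$\Sigma e_k$. Treating these two alike is suggested by the symmetry of
the cube studied in \cite{bdks}.

\begin{proposition}
\label{prop:small}
If $\LL$ is small, then $\Vpd(\LL)$ is smooth of codimension $|\LL|$.
\end{proposition}

\begin{proof}
Fix $\Sigma\in\Vpd(\LL)$ and put $P_k=\{e_k,\Sigma e_k\}$. For a couple
$ij|C\in\LL$, let $u$ and $v$ be the residuals of $e_i$ and $e_j$ after
projection onto $U=\operatorname{span}(e_c:c\in C)$, orthogonally with
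respect to the inner product $\Sigma$. Then
$\sigma_{ij|C}=u^T\Sigma v$. When $\Sigma$ varies, the derivatives of
$u$ and $v$ lie in $U$, which is $\Sigma$-orthogonal to both. Hence the
derivative of $\sigma_{ij|C}$ in a direction $H$ is $u^THv$. For
$H=xy^T+yx^T$ it equals
\begin{equation}
\label{eq:deriv}
(u^Tx)(v^Ty)+(u^Ty)(v^Tx).
\end{equation}
We note two consequences.
\begin{enumerate}
\item[(a)] If $x\in P_i$ and $y\in P_j$, then \eqref{eq:deriv} is
positive. Indeed, $u^Te_i=1$ and $u^T\Sigma e_i=u^T\Sigma u>0$, so
$u^Tx>0$, and likewise $v^Ty>0$. Moreover $u^Te_j=0$ and
$u^T\Sigma e_j=\sigma_{ij|C}=0$, so $u^Ty=0$.
\item[(b)] If $k\notin ij$, then some $x\in P_k$ makes \eqref{eq:deriv}
vanish for all $y$. Take $x=\Sigma e_k$ if $k\in C$ and $x=e_k$
otherwise; in both cases $u^Tx=v^Tx=0$.
\end{enumerate}

Now single out a couple $ij|C$ of $\LL$. There are at most two other
pairs. Each contains at most one of $i$ and $j$, and they do not contain
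the same one. So they can be named $p$ and $q$ with $i\notin p$ and
$j\notin q$. Choose $x\in P_i$ by applying (b) to the couple with pair
$p$, and $y\in P_j$ by applying (b) to the couple with pair $q$. If one
of these couples is absent, the corresponding choice is arbitrary. In
the direction $xy^T+yx^T$, the function $\sigma_{ij|C}$ has non-zero
derivative by (a), while the other defining functions of $\Vpd(\LL)$
have derivative zero. Thus the defining functions have linearly
independent differentials at $\Sigma$, and the implicit function theorem
applies.
\end{proof}

\subsection{A condition for singularity}

Two couples with the same pair agree to first order at the identity
matrix $I$ and differ at second order; compare \cite{evans}. The
resulting quadric is visible in the tangent cones computed in
\cite{dx}. It is enough to evaluate it in one direction.

\begin{proposition}
\label{prop:repeat}
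Suppose $\LL$ contains $ij|C$ and $ij|D$, and let $k\in C\setminus D$.
If neither $ik$ nor $jk$ is the pair of a couple in $\LL$, then
$\Vcor(\LL)$ is not smooth at $I$.
\end{proposition}

\begin{proof}
Write $E_{pq}=e_pe_q^T+e_qe_p^T$. For $|t|<1$, the matrix $I+tE_{pq}$
satisfies every couple whose pair is not $pq$, because such a pair
contains a variable that is independent of all others. So $\Vcor(\LL)$
contains the segments $I+tE_{ik}$ and $I+tE_{jk}$. If it were smooth at
$I$, it would also contain a curve $R(t)=I+t(E_{ik}+E_{jk})+o(t)$. Along
this curve, \eqref{eq:partial} gives
\[
0=\sigma_{ij|D}-\sigma_{ij|C}
=R_{i,C}R_{C,C}^{-1}R_{C,j}-R_{i,D}R_{D,D}^{-1}R_{D,j}=t^2+o(t^2),
\]
a contradiction.
\end{proof}

\section{Singularities of models on four variables}
\label{sec:sing}

\subsection{Crowded relations}

The next lemma collects the familiar CI rules for three Gaussian
variables.

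\begin{lemma}
\label{lem:three}
Let $x,y,z\in(-1,1)$. If two of the six expressions
\begin{equation}
\label{eq:sixexpr}
x,\quad y,\quad z,\quad x-yz,\quad y-xz,\quad z-xy
\end{equation}
vanish, then two of $x,y,z$ vanish.
\end{lemma}

\begin{proof}
Up to symmetry there are two cases. If $x=x-yz=0$, then $x=yz=0$. If
$x=\delta yz$ and $y=\epsilon xz$ with $\delta,\epsilon\in\{0,1\}$, then
$x(1-\delta\epsilon z^2)=0$, so $x=y=0$.
\end{proof}

\begin{proposition}
\label{prop:crowded}
If $\LL$ is a crowded representable relation on $[4]$, then $\Vcor(\LL)$
is smooth.
\end{proposition}

\begin{proof}
After relabelling and, if necessary, passing to the dual, two couples of
$\LL$ do not involve the index $4$. Let $R_0$ be a correlation matrix
that represents $\LL$. By \eqref{eq:f1} and Lemma~\ref{lem:three}, two
of $r_{12},r_{13},r_{23}$ vanish at $R_0$, say the first two. Then
$\Vcor(\LL)$ lies in
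\[
W=\{R\in\PD_{4,1}:r_{12}=r_{13}=0\}.
\]
On $W$ we use the coordinates
$(a,x,y,z)=(r_{14},r_{23},r_{24},r_{34})$ and put $g=(1-a^2)x-yz$. By
\eqref{eq:f1} and \eqref{eq:f2}, the minors on $W$ are as follows, where
$k<l$ are the indices outside $ij$:
\[
\begin{array}{c|cccc}
ij & f_{ij} & f_{ij|k} & f_{ij|l} & f_{ij|kl}\\ \hline
12 & 0 & 0 & -ay & -a(y-xz)\\
13 & 0 & 0 & -az & -a(z-xy)\\
14 & a & a & a & a(1-x^2)\\
23 & x & x & x-yz & g\\
24 & y & y & y-xz & y-xz\\
34 & z & z & z-xy & z-xy
\end{array}
\]
The only factors of the non-zero entries that can vanish are $a$, $g$
and the six expressions \eqref{eq:sixexpr}. Each of these eight
functions is itself an entry. Hence $\Vcor(\LL)$ is cut out of $W$ by
those of the eight that vanish at $R_0$.

If $a(R_0)\ne0$, let $W_0=W$ and let $\FF$ consist of $g$ and the six
expressions. If $a(R_0)=0$, let $W_0=W\cap\{a=0\}$ and leave $g$ out of
$\FF$, since it equals $x-yz$ on $W_0$. In both cases $\Vcor(\LL)$ is
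cut out of $W_0$ by the members of $\FF$ that vanish at $R_0$. If there
are none, it equals $W_0$. If there is one, it is a smooth hypersurface
in $W_0$, because each member has a partial derivative in $x$, $y$ or
$z$ that equals $1$ or $1-a^2$.

Suppose that two members of $\FF$ vanish at $R_0$. We claim that two of
$x,y,z$ vanish there. This is Lemma~\ref{lem:three} unless one of the
two members is $g$, in which case $a\ne0$. If the other is $x$ or
$x-yz$, then $x=yz=0$. If it is $y$ or $z$, then $g=0$ gives $x=0$ as
well. If it is $y-xz$, then
\[
0=g=x(1-a^2-z^2)=x\det (R_0)_{134,134},
\]
so $x=y=0$. The case of $z-xy$ is symmetric. This proves the claim.

Two of $x,y,z$ are therefore among the defining equations. Once they are
imposed, we have $xy=xz=yz=0$, and each remaining equation says that a
coordinate is zero. So $\Vcor(\LL)$ is an open subset of a coordinate
subspace.
\end{proof}

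\subsection{Exceptional relations}

Proposition~\ref{prop:repeat} will take care of the ten relations
$\LL_i$ in Table~\ref{tab:repeat}. Here we treat the other seven
exceptional relations, using in particular the instance
\begin{equation}
\label{eq:F}
f_{23|14}=r_{23}(1-r_{14}^2)-r_{12}r_{13}-r_{24}r_{34}
+r_{14}(r_{12}r_{34}+r_{13}r_{24})
\end{equation}
of \eqref{eq:f2}. The five implications in the first lemma are due to
Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite[Lemma 10]{lm}. The components in
the second appear in \cite[Examples 4.3 and 4.4]{dx}.

\begin{lemma}
\label{lem:N}
None of $\NN_1,\dots,\NN_5$ is complete. In particular, none is
representable.
\end{lemma}

\begin{proof}
In each case we find a correlation $r_{ij}$ that vanishes on the model
although the couple $ij$ is not in the relation.

$\NN_1$: Here $r_{12}=0$ and $r_{34}=r_{13}r_{14}=r_{23}r_{24}$, so
\[
0=-f_{12|34}=r_{13}r_{23}(1-r_{14}^2)+r_{14}r_{24}(1-r_{13}^2).
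\]
Thus $r_{13}r_{23}$ and $r_{14}r_{24}$ have a non-positive product. This
product is $r_{34}^2$, so $r_{34}=0$.

$\NN_2$ and $\NN_3$: Repeated use of \eqref{eq:f1} gives
$r_{12}=r_{23}r_{34}r_{24}\,r_{12}$ and
$r_{12}=r_{13}^2r_{24}^2\,r_{12}$, respectively. So $r_{12}=0$.

$\NN_4$: Here $r_{13}=0$, $r_{24}=r_{23}r_{34}$ and
$r_{14}=r_{12}r_{23}r_{34}$. Then \eqref{eq:F} becomes
\[
0=r_{23}\big[(1-r_{34}^2)+r_{12}^2r_{34}^2(1-r_{23}^2)\big],
\]
so $r_{23}=0$.

$\NN_5$: Here $r_{13}=r_{24}=0$, and
\[
0=(1-r_{23}^2)f_{23|14}-r_{12}r_{34}f_{14|23}
=r_{23}\big[(1-r_{23}^2)(1-r_{14}^2)-r_{12}^2r_{34}^2\big].
\]
The bracket is positive because $1-r_{23}^2-r_{12}^2$ and
$1-r_{14}^2-r_{34}^2$ are principal minors of $R$. So $r_{23}=0$.
\end{proof}

\begin{lemma}
\label{lem:cross}
The sets $\Vcor(\LL_{24})$ and $\Vcor(\LL_{28})$ are not smooth.
\end{lemma}

\begin{proof}
In both relations, the couples other than $23|14$ express some
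correlations as polynomials in the remaining ones. They thus define a
manifold $M$, on which the remaining correlations are coordinates. On
$M$, the minor \eqref{eq:F} factors as $r_{23}h$:
\[
\begin{array}{lll}
\LL_{24}: & r_{12}=0,\ r_{24}=r_{23}r_{34}, &
h=1-r_{14}^2-r_{34}^2+r_{13}r_{14}r_{34},\\[2pt]
\LL_{28}: & r_{14}=0,\ r_{24}=r_{23}r_{34},\ r_{13}=r_{12}r_{23}, &
h=1-r_{12}^2-r_{34}^2.
\end{array}
\]
For $\LL_{24}$ take $r_{13}=1/2$ and $r_{14}=r_{34}=\sqrt{2/3}$, so that
$\det R_{134,134}=1/12$. For $\LL_{28}$ take
$r_{12}=r_{34}=\sqrt{1/2}$. With all other correlations zero, we obtain
in each case a positive definite matrix in $M$ at which $r_{23}=h=0$ and
$dh\ne0$. Since $h$ does not involve $r_{23}$, the model near this point
is the union of two hypersurfaces of $M$ with different tangent
hyperplanes. If it were a manifold, its tangent space would contain both
hyperplanes, and it would contain an open subset of $M$. A union of two
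hypersurfaces does not.
\end{proof}

\subsection{Representable models}

We can now prove the theorem of Drton and Xiao.

\begin{theorem}
\label{thm:main}
Let $\LL$ be a representable relation on $[4]$. Then $\Vcor(\LL)$, or
equivalently $\Vpd(\LL)$, fails to be a smooth manifold if and only if
$\LL$ is equivalent to one of the twelve relations $\LL_i$ with
\[
i\in\{14,15,20,24,28,29,30,32,36,37,46,51\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce} we may work with either set. The ten relations
$\LL_i$ of Table~\ref{tab:repeat} have non-smooth models by
Proposition~\ref{prop:repeat} with $ij=12$ and $k=3$. The same holds for
$\LL_{24}$ and $\LL_{28}$ by Lemma~\ref{lem:cross}.

Conversely, let $\LL$ be representable with a non-smooth model. It is
sparse by Proposition~\ref{prop:crowded}, and it is not small by
Proposition~\ref{prop:small}. By Proposition~\ref{prop:sparse} it is
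equivalent to an exceptional relation. Lemma~\ref{lem:N} excludes
$\NN_1,\dots,\NN_5$, which leaves the twelve $\LL_i$.
\end{proof}

\subsection{Arbitrary models}

Every model is defined by a unique complete relation. The following
supplement therefore decides smoothness for all Gaussian CI models on
four variables.

\begin{corollary}
\label{cor:complete}
Let $\LL$ be a complete relation on $[4]$. If $\LL$ is sparse, its model
is smooth if and only if $\LL$ is small. If $\LL$ is crowded, its model
is smooth if and only if $\LL$ is representable.
\end{corollary}

\begin{proof}
The sparse case follows as in the proof of Theorem~\ref{thm:main}, since
the $\NN_i$ are not complete. By Proposition~\ref{prop:crowded}, it
remains to show that a crowded $\LL$ is representable if $V=\Vcor(\LL)$
is smooth. We may assume that two couples of $\LL$ do not involve $4$.
Then $V$ is the union of the finitely many pieces $\Vcor(\LL(R))$ with
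$R\in V$, and the proof of Proposition~\ref{prop:crowded} exhibits each
piece as a real analytic manifold containing $I$.

Each piece is connected. Indeed, it is either convex or the zero set in
$W_0$ of one member of $\FF$. That member is a linear form in $(x,y)$ or
in $(x,z)$, with coefficients depending on the other coordinates. These
two coordinates are the only off-diagonal entries in one row that can be
non-zero. Shrinking them to zero therefore preserves positive
definiteness, and it leads within the piece to a convex subset of the
piece.

A curve in $V$ through $I$ at time $0$ meets one of the pieces at a
sequence of non-zero times tending to $0$. Hence the tangent space of
$V$ at $I$ is the union of the tangent spaces of the pieces, and so it
equals one of them, say that of $\Vcor(\LL(R))$. This piece is then a
neighbourhood of $I$ in $V$. Its defining minors vanish near $I$ on
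every other piece, and hence on the whole of that piece by the identity
theorem. Thus $V=\Vcor(\LL(R))$, and completeness gives $\LL=\LL(R)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof gives a test that needs no table. A representable relation on
$[4]$ has a singular model exactly when it is sparse and its pairs
include a repetition, a star with three edges, or a four-cycle. A
repeated pair produces a singularity at the identity matrix. The star
and the cycle produce two sheets that cross elsewhere. The relations
$\LL_{29}$, $\LL_{24}$ and $\LL_{28}$ also show that
Proposition~\ref{prop:small} fails if any one of the three conditions in
the definition of a small relation is dropped.

The arguments for singularity use only the existence of a tangent space,
so the twelve models are not even $C^1$ submanifolds. They locate one
singular point in each model, which is all that Theorem~\ref{thm:main}
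requires. For the full singular loci and their tangent cones we refer to
\cite[Section 4]{dx}.

\appendix

\section{Comparison with the lists of relations}
\label{sec:appendix}

This appendix is not used in the proofs. Table~\ref{tab:compare} shows
which argument applies to each of the 53 representable classes.

\begin{table}[ht]
\centering
\caption{The representable relations, numbered as in \cite[Table A.1]{dx}.}
\label{tab:compare}
\begin{tabular}{lll}
\hline\hline
Type & Numbers & Model\\ \hline
crowded & 1--11, 38--43 & smooth (Prop.~\ref{prop:crowded})\\
sparse, small & 12, 13, 16--19, 21--23, 25--27, 31, &
smooth (Prop.~\ref{prop:small})\\
 & 33--35, 44, 45, 47--50, 52, 53 & \\
sparse, repeated pair & 14, 15, 20, 29, 30, 32, 36, 37, 46, 51 &
singular (Prop.~\ref{prop:repeat})\\
sparse, star or cycle & 24, 28 & singular (Lemma~\ref{lem:cross})\\
\hline
\end{tabular}
\end{table}

The pairs of a small sparse relation form the empty graph, one edge, two
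disjoint edges, or a path with two or three edges. Placing the
conditioning indices gives $1$, $3$, $6$, $4$ and $10$ equivalence
classes, respectively. The second group of Table~\ref{tab:compare} also
has 24 members, so every small sparse relation is representable. By
Corollary~\ref{cor:complete}, all 48 classes of complete
non-representable relations in \cite[Table A.2]{dx} therefore have
singular models.

\end{document}
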